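# Data and lossy state over a multiple-access channel: exact regions at positive distortion and an exponential strong converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapidoth and Ni found the capacity region of a two-user multiple-access channel (MAC) with causal state information when the receiver must recover the state almost losslessly. We extend their theorem to positive distortion. Under logarithmic loss we find the exact region up to an explicit distortion threshold. Under small Hamming distortion $D$, for full-support models, we determine every rate constraint to within $O(D)$; the gain over the lossless case is of order $D\log(1/D)$. We also remove their nondegeneracy assumption, allow any number of encoders with any pattern of shared messages and conditionally independent states, and prove an exponential strong converse that holds even for noncausal encoders.

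## 1. Known results and what is new

In the model of Lapidoth and Ni [1], the state $S=(S_0,S_1,S_2)$ has independent components, and encoder $k\in\{1,2\}$ sees $(S_0,S_k)$ causally. Consider the closure of the set of nonnegative pairs satisfying

$$
\begin{aligned}
R_1&<I(X_1,S_1;Y|X_2,S_0,S_2,V,Q)-H(S_1|S_0)+D,\\
R_2&<I(X_2,S_2;Y|X_1,S_0,S_1,V,Q)-H(S_2|S_0)+D,\\
R_1+R_2&<I(X_1,X_2,S_1,S_2;Y|S_0,V,Q)-H(S_1,S_2|S_0)+D,\\
R_1+R_2&<I(X_1,X_2,S;Y|Q)-H(S)+D
\end{aligned}\tag{1}
$$

for some law $P_{QV}P_SP_{X_1|S_0S_1VQ}P_{X_2|S_0S_2VQ}W_{Y|X_1X_2S}$. The main theorem of [1] says that (1) with $D=0$ is the capacity region when the symbol-error rate of the state must vanish. It assumes that some strictly positive rate pair is achievable without state reconstruction, and its converse is weak.

At positive distortion, the single-user problem was solved by Kim, Sutivong and Cover [2] for state amplification and by Choudhuri, Kim and Mitra [3] for additive distortions. For the discrete MAC with causally informed encoders, Li et al. [4, 5] give achievable regions. Exact MAC regions are known in other models: uninformed encoders [6], and a Gaussian channel with a noncausally known common state [7].

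Strong converses for the MAC with private messages are due to Dueck [8] and Ahlswede [9]; see Han and Yagi [10] for $K$ users. Causal and noncausal state information are known to be equivalent when the receiver is given the state [11].

We prove the following.

1. **Exact regions at positive distortion (Theorem 2).** Under logarithmic loss, (1) is the capacity region for $0\le D\le D_*$. The threshold $D_*$ is positive whenever the state law and the channel have full support and $S_1,S_2$ are nonconstant.
2. **Hamming distortion (Theorem 3).** For full-support models, including those with only a common state, we find the leading term by which each constraint relaxes.
3. **The lossless theorem without its assumption (Theorem 1).**
4. **An exponential strong converse (Theorem 4).** It holds for noncausal encoders. The proof uses a box-counting inequality in place of the wringing method of [8, 9].

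All four results hold for $K$ encoders and any sharing pattern. For two encoders, independence of the states is weakened to the Markov chain $S_1-S_0-S_2$.

We do not find the region for all $D$. For large $D$ that is the open capacity problem for the MAC with causal state information. We also do not treat arbitrarily correlated private states.

## 2. Model and results

All alphabets are finite and logarithms are to base 2. We write $h$ for binary entropy, $\mathrm{KL}$ for relative entropy and $\mathrm{TV}$ for total variation distance.

### The model

There are $K$ encoders and a memoryless channel $W(y|x,s)$, where $x=(x_1,\dots,x_K)$. Let $\mathcal A$ be a family of $m\ge1$ nonempty subsets of $\{1,\dots,K\}$, called *components*. Component $a$ has a message $M_a$ and a state $S_a$, both known to the encoders $k\in a$.

The vectors $S=(S_a)\in\mathcal S=\prod_a\mathcal S_a$ are i.i.d. in time, with

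$$P_S(s)=\prod_{a\in\mathcal A}P(s_a|s_{>a}),\qquad s_{>a}=(s_b)_{b\supsetneq a}.\tag{2}$$

Independent states satisfy (2). We write $S_{-a}$ for all the states other than $S_a$.

Fix a family $\mathcal M\subseteq\mathcal A$ of message-carrying components that contains every inclusion-minimal component. A *rate vector* is a vector $R\in\mathbb R_{\ge0}^{\mathcal A}$ that vanishes outside $\mathcal M$. The message $M_a$ consists of $\lceil nR_a\rceil$ uniform bits. The messages are independent of each other and of the states.

A *causal* encoder's time-$i$ input depends on its messages and on its states up to time $i$. A *noncausal* encoder may use its whole state sequences. From $Y^n$, the receiver estimates all messages and produces reconstructions $\hat S_1,\dots,\hat S_n$. Put $d_n=\frac1n\sum_i d(S_i,\hat S_i)$, where $d$ is one of:

- Hamming distortion, $d(s,\hat s)=\mathbf 1\{s\ne\hat s\}$;
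- logarithmic loss, $d(s,\hat s)=-\log\hat s(s)$, where $\hat s$ is a probability distribution on $\mathcal S$.

A rate vector is *achievable at distortion $D$* if some sequence of causal codes has vanishing message-error probability and $\limsup\mathbb E\,d_n\le D$. As in [1], the capacity region is the closure of the set of rate vectors $R$ such that $R+\epsilon\mathbf 1_{\mathcal M}$ is achievable for some $\epsilon>0$. We denote it by $\mathcal C_{\rm Ham}(D)$ or $\mathcal C_{\log}(D)$.

### The single-letter region

A joint law $P$ of $(Q,T,S,X,Y)$, with $T=(T_a)_{a\in\mathcal A}$, is *admissible* if:

- $(Q,T)$ is independent of $S\sim P_S$, and the $T_a$ are conditionally independent given $Q$;
- $X_k=x_k\big(Q,(T_a,S_a)_{a\ni k}\big)$ for some functions $x_k$;
- $Y$ is generated from $(X,S)$ by $W$.

A set $J\subseteq\mathcal A$ is a *down-set* if $b\in J$, $a\in\mathcal A$ and $a\subseteq b$ imply $a\in J$. Let $\mathcal J$ be the family of nonempty down-sets. Each of them meets $\mathcal M$. This description follows the theory of the MAC with common messages [12, 13].

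For $J\in\mathcal J$, write $R(J)=\sum_{a\in J}R_a$ and define

$$H_J=H(S_J|S_{J^c}),\qquad I_P(J)=I(T_J,S_J;Y|T_{J^c},S_{J^c},Q),\qquad f_P(J)=I_P(J)-H_J.$$

Let $\mathcal R_P(D)$ be the set of rate vectors satisfying

$$R(J)<f_P(J)+\min\{D,H_J\}\quad\text{for all }J\in\mathcal J,$$

and let $\mathcal R(D)=\operatorname{cl}\bigcup_P\mathcal R_P(D)$. Finally, put

$$G(P)=\min_{a\text{ minimal}}H(S_a|Y,S_{-a},T,Q),\qquad D_*=\inf_PG(P),\qquad w=\min_{x,s,y}P_S(s)W(y|x,s).$$

Conditioning on $(Q,T)$ fixes a map from each encoder's current states to its input. So $D_*$ is a minimum over the finitely many tuples of such maps.

### Results

**Theorem 1 (lossless state).** For every channel, $\mathcal C_{\rm Ham}(0)=\mathcal R(0)$.

**Theorem 2 (logarithmic loss).** For every $D\ge0$,

$$\operatorname{cl}\bigcup_{P:\,G(P)\ge D}\mathcal R_P(D)\ \subseteq\ \mathcal C_{\log}(D)\ \subseteq\ \mathcal R(D).$$

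In particular,

$$\mathcal C_{\log}(D)=\mathcal R(D)\qquad\text{for }0\le D\le D_*.$$

If $w>0$ and $|\mathcal S_a|\ge2$ for every minimal $a$, then $D_*\ge h(w)>0$.

**Theorem 3 (Hamming distortion).** Suppose $|\mathcal S|\ge2$ and $0<D<w$. Put $\chi(J)=1$ if $|\mathcal S_a|\ge2$ for some $a\in J$, and $\chi(J)=0$ otherwise. Let $\mathcal H(D,\zeta)$ be the closure of the set of rate vectors that satisfy, for some admissible $P$,

$$R(J)<f_P(J)+\chi(J)h(D)+\zeta\quad\text{for all }J\in\mathcal J.$$

Then

$$\mathcal H\big(D,-D\log(1/w)\big)\ \subseteq\ \mathcal C_{\rm Ham}(D)\ \subseteq\ \mathcal H\big(D,D\log|\mathcal S|\big).$$

The outer bounds in Theorems 1–3 also hold for noncausal encoders. They all follow from one result about lists.

A *$D$-list code* has noncausal encoders. Its receiver outputs one estimate of the messages and a list of at most $2^{nD}$ state sequences. It *succeeds* if the messages are correct and $S^n$ is in the list. Define

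$$\Delta(R,D)=\inf_P\max_{J\in\mathcal J}\big[R(J)-f_P(J)-\min\{D,H_J\}\big].$$

**Theorem 4 (exponential strong converse).** If $\Delta(R,D)>0$, there are constants $C,E>0$ such that every $D$-list code of length $n$ and rates $R$ succeeds with probability at most $C2^{-nE}$. If $\mathcal R(D)$ is nonempty, then $\Delta(R,D)>0$ for every rate vector $R\notin\mathcal R(D)$.

### The two-user case

Take $\mathcal A=\{\{1\},\{2\},\{1,2\}\}$ and $\mathcal M=\{\{1\},\{2\}\}$, and label the common component $0$. Then (2) says $S_1-S_0-S_2$, and there are four nonempty down-sets.

Put $V=T_0$. Given $(Q,V,S_0)$, the pairs $(T_1,S_1)$ and $(T_2,S_2)$ are independent, and $T_k$ affects $Y$ only through $X_k$. Hence the four numbers $I_P(J)$ are the four mutual informations in (1). Conversely, every law allowed in (1) arises from an admissible $P$, by the functional representation lemma [14, Appendix B].

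Every $J\in\mathcal J$ contains a minimal $a$, so $H_J\ge H(S_a|S_{-a})\ge D_*$. Thus $\mathcal R(D)$ is exactly the region (1) for $D\le D_*$. In particular, Theorem 1 contains the theorem of [1].

## 3. The strong converse

We first reduce to independent sources. By functional representation, write $S_a=\varphi_a(N_a,S_{>a})$ with independent finite random variables $N_a$. Then $S_a$ is a function of $(N_b)_{b\supseteq a}$.

For $J\in\mathcal J$, the vector $S_{J^c}$ is a function of $N_{J^c}$. Given either of them, $S_J$ has law

$$P(s_J|s_{J^c})=\prod_{a\in J}P(s_a|s_{>a}).\tag{3}$$

**Lemma 5.** Let $(Q,T)$ be independent of $N$, with the $T_a$ conditionally independent given $Q$. Let $X_k$ be a function of $\big(Q,(T_a,N_a)_{a\ni k}\big)$, and generate $Y$ from $(X,S)$ by $W$. Then some admissible $P$ satisfies, for all $J\in\mathcal J$,

$$I_P(J)=H(Y|Q,T_{J^c},N_{J^c})-H(Y|Q,T,N).$$

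*Proof.* Start from $(Q,T,S)$. Let $T'_a$ be a random table whose entry at $(s_a,s_{>a})$ has the law of $N_a$ conditioned on $\varphi_a(N_a,s_{>a})=s_a$. The entry is arbitrary if this event is null. Take the tables independent of each other and of $(Q,T,S)$. Set $N_a=T'_a(S_a,S_{>a})$, which every encoder in $a$ can compute.

By (3), given $(T'_{J^c},S_{J^c})$, the pair $(N_J,S_J)$ has law

$$\prod_{a\in J}P_{N_a}(\nu_a)\,\mathbf 1\{s_a=\varphi_a(\nu_a,s_{>a})\}.$$

So $N_J$ has its original product law under this conditioning, while $N_{J^c}$ is determined. The case $J=\mathcal A$ shows that $(N,S)$ has its original law.

Now use the auxiliaries $(T_a,T'_a)$ and the given input functions. The resulting law is admissible. By the above,

$$H(Y|Q,T_{J^c},T'_{J^c},S_{J^c})=H(Y|Q,T_{J^c},N_{J^c}),\qquad H(Y|Q,T,T',S)=H(Y|Q,T,N).\qquad∎$$

We also use a standard continuity bound. If $(Y,Z)$ and $(Y',Z')$ are within total variation $\xi\le\frac12$, then

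$$|H(Y|Z)-H(Y'|Z')|\le h(\xi)+\xi\log|\mathcal Y|.\tag{4}$$

To see this, couple the pairs so that they differ with probability at most $\xi$, and condition on the indicator that they differ.

### Proof of Theorem 4

The idea is to draw $L$ copies of each component's data and consider all $L^m$ combinations, which we call the corners of a box. A box has product structure, so it defines a single-letter law, and that law must violate some constraint. This forces one corner to lie in a set on which decoding rarely succeeds.

Put $\delta=\Delta(R,D)/5$ and $\rho_J=R(J)+(H_J-D)^+$. By the definition of $\Delta$,

$$\text{every admissible }P\text{ has some }J\in\mathcal J\text{ with }I_P(J)\le\rho_J-5\delta.\tag{5}$$

Choose $\xi\in(0,\frac12]$ with $2\big(h(\xi)+\xi\log|\mathcal Y|\big)\le\delta$. Then choose $L\ge2$ so large that:

- $\kappa=m/L$ satisfies $\log(1+\kappa|\mathcal Y|)\le\delta$;
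- $\sum_a\mathbb E\,\mathrm{TV}(\hat P_a,P_{N_a})\le\xi/2$, where $\hat P_a$ is the empirical law of $L$ independent samples of $N_a$.

These choices, and all constants implicit in $\Omega(n)$ below, are independent of $n$ and of the code.

**Step 1: the box inequality.** Fix a code. Let $A_a=(M_a,N_a^n)$; these variables are independent. Let $\psi(A)\in[0,1]$ be the success probability given $A$, and let $\alpha=\mathbb E\,\psi(A)$.

Draw independent copies $A_a^1,\dots,A_a^L$ of each $A_a$. For $u\in[L]^{\mathcal A}$, write $A^u=(A_a^{u_a})_a$. Then

$$\mathbb E\prod_u\psi(A^u)\ge\alpha^{L^m}.\tag{6}$$

Indeed, condition on the copies of all components but one. The product splits into $L$ i.i.d. factors. By Jensen's inequality, its overall expectation is at least the $L$-th power of the expectation of one factor. Repeating this for each component gives (6). This is the counting argument of Kővári–Sós–Turán and Erdős [15].

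**Step 2: almost every box violates a constraint.** Let $W_{u,i}$ be the law of $Y_i$ when the data are $A^u$. Let $\overline W_{u,J,i}$ be the average of $W_{v,i}$ over all $v$ that agree with $u$ outside $J$. Put

$$\hat I(J)=\frac1{nL^m}\sum_{u,i}\mathrm{KL}\big(W_{u,i}\,\|\,\overline W_{u,J,i}\big).$$

Let $\hat P_{a,i}$ be the empirical law of $N_{a,i}^1,\dots,N_{a,i}^L$, and let

$$\tau=\frac1n\sum_{i}\sum_a\mathrm{TV}(\hat P_{a,i},P_{N_a}).$$

This is an average of $n$ bounded i.i.d. terms with mean at most $\xi/2$. By Hoeffding's inequality,

$$\Pr(\tau>\xi)\le2^{-\Omega(n)}.\tag{7}$$

We claim that if $\tau\le\xi$, then $\hat I(J)\le\rho_J-4\delta$ for some $J$. Fix such a box, let $Q$ be uniform on $[n]$, and consider two experiments.

- In the first, the labels $\Lambda_a$ are uniform on $[L]$, independent of each other and of $Q$, and $N_a=N_{a,Q}^{\Lambda_a}$.
- In the second, $N$ has its true product law and is independent of $(Q,T)$. Given $Q=i$, the $T_a$ are independent random tables. The entry $T_a(\nu)$ is uniform on $\{j:N^j_{a,i}=\nu\}$, and equals $1$ if that set is empty. Put $\Lambda_a=T_a(N_a)$.

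In both experiments, $X_k$ is the time-$Q$ input of encoder $k$ on the data $(A_a^{\Lambda_a})_{a\ni k}$. The state is computed from $N$, and $Y$ is generated by $W$. Consider

$$H(Y|Q,\Lambda_{J^c},N_{J^c})-H(Y|Q,\Lambda,N).\tag{8}$$

In the first experiment, (8) equals $\hat I(J)$. In the second, the tables affect $Y$ only through $\Lambda$. So Lemma 5 gives one admissible $P$ for which (8) equals $I_P(J)$ for every $J$.

In both experiments the pairs $(N_a,\Lambda_a)$ are independent given $Q$. The same kernels generate $\Lambda_a$ from $(Q,N_a)$ and $Y$ from $(Q,\Lambda,N)$. Hence the two laws of $(Q,\Lambda,N,Y)$ are within total variation $\tau\le\xi$. By (4), $|\hat I(J)-I_P(J)|\le\delta$ for all $J$, and (5) proves the claim.

**Step 3: a reference law that omits the corner.** Define a probability distribution $F_{u,J,i}$ on $\mathcal Y$ by

$$F_{u,J,i}(y)\ \propto\ \kappa+L^{-|J|}\sum_{v}W_{v,i}(y),$$

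where the sum is over those $v$ that agree with $u$ outside $J$ and differ from $u$ in **every** coordinate of $J$. Then $F_{u,J,i}$ does not depend on $(A_a^{u_a})_{a\in J}$.

The terms of $\overline W_{u,J,i}$ omitted from this sum have total weight $1-(1-1/L)^{|J|}\le\kappa$. The normalizing constant is at most $1+\kappa|\mathcal Y|$. Therefore

$$F_{u,J,i}(y)\ge\frac{\max\{\kappa,\overline W_{u,J,i}(y)\}}{1+\kappa|\mathcal Y|}.\tag{9}$$

So replacing $\overline W_{u,J,i}$ by $F_{u,J,i}$ increases each relative entropy by at most $\delta$. By Step 2, if $\tau\le\xi$, then for some $u$ and $J$ the following event occurs:

$$\mathcal E_{u,J}=\Big\{\frac1n\sum_i\mathrm{KL}(W_{u,i}\|F_{u,J,i})\le\rho_J-3\delta\Big\}.$$

**Step 4: such a corner rarely succeeds.** Fix $u$ and $J$. We show, by the usual change of measure, that

$$\mathbb E\big[\psi(A^u)\mathbf 1_{\mathcal E_{u,J}}\big]\le3\cdot2^{-\Omega(n)}.\tag{10}$$

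Run the code on $A^u$, with messages $M$, states $S^n$ and output $Y^n$. Write $W_u=\prod_iW_{u,i}$ and $F=\prod_iF_{u,J,i}$. Consider the two inequalities

$$W_u(Y^n)\le2^{n(\rho_J-2\delta)}F(Y^n),\qquad P(S_J^n|S_{J^c}^n)\le2^{-n(H_J-\delta)}.\tag{11}$$

Given the box, the variables $\log\big(W_{u,i}(Y_i)/F_{u,J,i}(Y_i)\big)$ are independent. They are uniformly bounded, by (9) and because $W$ has a smallest positive entry. So on $\mathcal E_{u,J}$, Hoeffding's inequality shows that the first inequality in (11) fails with probability at most $2^{-\Omega(n)}$. The second fails with probability at most $2^{-\Omega(n)}$, again by Hoeffding's inequality.

Now condition on all copies other than $(A_a^{u_a})_{a\in J}$. This fixes $F$ and $S^n_{J^c}$. The message $M_J$ remains uniform, and $S_J^n$ is independent of it with law $P(\cdot|S^n_{J^c})$.

For a fixed $y^n$, consider the event that the receiver's output on $y^n$ is a success and the second inequality in (11) holds. Its conditional probability is at most

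$$2^{-nR(J)}\min\{1,2^{n(D-H_J+\delta)}\}\le2^{-n(\rho_J-\delta)}.$$

Hence the probability of success together with (11) is at most

$$\sum_{y^n}2^{n(\rho_J-2\delta)}F(y^n)\,2^{-n(\rho_J-\delta)}=2^{-n\delta}.$$

This proves (10).

**Step 5: conclusion.** Since $0\le\psi\le1$, (6) and Step 3 give

$$\alpha^{L^m}\le\Pr(\tau>\xi)+\sum_{u,J}\mathbb E\big[\psi(A^u)\mathbf 1_{\mathcal E_{u,J}}\big].$$

The number of terms does not depend on $n$, and each is exponentially small by (7) and (10). Taking $L^m$-th roots proves the first assertion.

For the second assertion, suppose $R'\in\mathcal R_{P'}(D)$ with slack at least $\sigma>0$ in every constraint, and suppose $\Delta(R,D)\le0$. Given $\theta\in(0,1)$, choose $P$ whose constraints $R$ violates by less than $\theta\sigma$. Mix $P$ and $P'$ with weights $1-\theta$ and $\theta$, recording the choice in $Q$. This shows that $(1-\theta)R+\theta R'\in\mathcal R(D)$. Letting $\theta\to0$ gives $R\in\mathcal R(D)$. ∎

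## 4. A coding theorem

We use block-Markov coding with backward decoding, and time-share between decoding orders within each block, as in [1]. The additions are a lossy description of one state, chosen according to the decoding order, and a termination scheme that needs no assumption.

Fix an admissible $P$ and one of the two distortion measures.

### Modes and their net rates

An *ordering* is an enumeration $a_1,\dots,a_m$ of $\mathcal A$ in which every $J_j=\{a_1,\dots,a_j\}$ is a down-set. Then $a_1$ is minimal. Every $J\in\mathcal J$ occurs as some $J_j$ in some ordering. The receiver will decode $a_m$ first and $a_1$ last.

A *mode* consists of:

- an ordering;
- a component $c$, and a variable $U$ generated from $S_c$ alone by a test channel;
- an estimator of $S$ from $(Q,T,S_{-c},U,Y)$.

The *distortion of the mode* is the expected distortion of this estimator.

Put $U_c=U$, and $U_a=S_a$ for $a\ne c$. Let $Z_j=(Q,T_{J_j^c},U_{J_j^c})$. For $a=a_j$ define

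$$\beta_a=I(T_a;Y,Z_j|Q),\qquad \gamma_a=H(U_a|Y,Z_j,T_a)-H(U_a|S_a),\qquad v_a=\beta_a-\gamma_a.$$

Here $\beta_a$ will be a transmission rate and $\gamma_a$ a description rate. The net rate $v_a$ may be negative. Also put

$$e=H(S_c|Q,T,S_{-c},U,Y).$$

**Lemma 6.** Let $J=J_j$.

(a) If $c\in J$, then $v(J)=f_P(J)+e$.

(b) If $c\notin J$, then $f_P(J)-\big(H(S_c|U)-e\big)\le v(J)\le f_P(J)$.

(c) In both cases, $v(J)\le I(T_J;Y|T_{J^c},S_{J^c},Q)$.

*Proof.* The chain rule and the independence properties of $P$ give

$$v(J)=H(T_J|Q)+\mathbf 1\{c\in J\}H(U|S_c)-H(T_J,U_J|Y,Z_j),$$

$$f_P(J)=H(T_J|Q)-H(T_J,S_J|Y,T_{J^c},S_{J^c},Q).$$

If $c\in J$, expand $H(T_J,S_J,U|Y,Z_j)$ in two ways:

$$H(T_J,S_J|Y,Z_j)+H(U|S_c)=H(T_J,U_J|Y,Z_j)+e.$$

This gives (a).

If $c\notin J$, then

$$f_P(J)-v(J)=I(T_J,S_J;S_c|Y,Z_j)=H(S_c|Y,Z_j)-e.$$

Since $Z_j$ contains $U$, this gives (b).

Finally,

$$I(T_J;Y|T_{J^c},S_{J^c},Q)=f_P(J)+H(S_J|Y,T,S_{J^c},Q).$$

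The last entropy is nonnegative, and is at least $e$ when $c\in J$. This gives (c). ∎

### One block

**Lemma 7.** Fix a mode of distortion at most $D$, and let $\eta>0$. There is a random causal code of length $l$ with the following properties.

- Component $a$ sends an index of $\lfloor l(\beta_a-\eta)^+\rfloor$ bits. After the block, it computes from $S_a^l$ a description of $\lceil l(\gamma_a+\eta)\rceil$ bits.
- Given $Y^l$ and all the descriptions, the receiver recovers all indices and attains $d_l\le D+\eta$ with probability tending to one, uniformly in the indices.
- The distortion $d_l$ is always bounded by a constant independent of $l$.

*Proof.* We use the covering, packing and conditional typicality lemmas [14, Chapters 2 and 3].

Draw $Q^l$ i.i.d. Given $Q^l$, draw the codewords $T_a^l$ symbolwise from $P_{T_a|Q}$, independently for all components and indices. Encoder $k$ applies $x_k$ symbol by symbol, which is causal. For any fixed indices, the transmitted tuple $(Q^l,T^l,S^l,Y^l)$ is i.i.d. according to $P$.

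For $a\ne c$, the description is a random bin index of $S_a^l$. For $c$ we use a Wyner–Ziv code. Draw $\lceil2^{l(I(U;S_c)+\eta/2)}\rceil$ sequences i.i.d. from $P_U$ and bin them at random. Choose one that is jointly typical with $S_c^l$, and report its bin. By the covering lemma such a sequence exists with high probability. Since $U-S_c-(Q,T,S_{-c},Y)$ is a Markov chain, the conditional typicality lemma shows that the whole tuple, including $U^l$, is jointly typical with high probability.

For $j=m,\dots,1$, with $a=a_j$, the receiver does two things:

1. It finds the unique index whose codeword $T_a^l$ is typical with $(Y^l,Z_j^l)$.
2. It finds the unique $U_a^l$ in the reported bin that is typical with $(Y^l,Z_j^l,T_a^l)$.

It suffices to bound each error with the true earlier sequences supplied.

In step 1, a wrong codeword is conditionally independent of $(Y^l,Z_j^l)$ given $Q^l$. Either there is only one codeword, or the rate is below $\beta_a$ and the packing lemma applies.

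In step 2 with $a\ne c$, there are at most $2^{l(\gamma_a+\eta/2)}$ typical candidates if the typicality parameter is small. Each wrong one falls in the reported bin with probability at most $2^{-l(\gamma_a+\eta)}$. For $a=c$, the codebook rate minus the bin rate is $I(U;Y,Z_j,T_c)-\eta/2$. This is the Wyner–Ziv decoding condition for the i.i.d. side information $(Y,Z_j,T_c)$ [14, Chapter 11].

Finally, apply the estimator symbolwise. For logarithmic loss, first mix its output with a small multiple of the uniform distribution. This makes the loss bounded and raises its mean by at most $\eta/2$. Joint typicality then gives $d_l\le D+\eta$. ∎

### Termination

The next lemma replaces the assumption of [1]. It iterates the state-forwarding idea of the example in [1, Appendix A.1].

**Lemma 8.** Suppose $I(T_J;Y|T_{J^c},S_{J^c},Q)>0$ for all $J\in\mathcal J$. Then every component can deliver $l'$ bits using causal encoders and $O(l')$ channel uses in total, with maximal error probability tending to zero as $l'\to\infty$.

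*Proof.* Start with $J=\mathcal A$. By hypothesis, there are a value $q$ and tuples $t,t'$ agreeing outside $J$ such that using $(q,t)$ or $(q,t')$ in the maps $x_k$ gives different laws of $(Y,S_{J^c})$. Changing one coordinate at a time, we may assume that $t$ and $t'$ differ in a single coordinate $a\in J$.

By switching between $t_a$ and $t'_a$, the encoders in $a$ obtain a binary-input memoryless channel of positive capacity, with output $(Y,S_{J^c})$. These encoders know all components in $\mathcal B=\{b\in J:b\supseteq a\}$. The set $J\setminus\mathcal B$ is a smaller down-set. Repeat with it until nothing remains.

We obtain a partition $\mathcal B_1,\dots,\mathcal B_g$ of $\mathcal A$. Group $i$ has a channel of positive capacity, provided the receiver learns the states of groups $1,\dots,i-1$ at the times that channel is used.

Transmit in phases $g,g-1,\dots,1$. In phase $i$, send the bits of group $i$, together with the uncompressed states of group $i$ during all earlier phases. Use a code of fixed positive rate and vanishing maximal error. By induction, each phase has length $O(l')$.

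Decode in the order $1,\dots,g$. Phase $1$ needs no states. The states needed for phase $i$ were delivered in phases $i-1,\dots,1$. ∎

### Combining the modes

**Proposition 9.** Let $R$ be a rate vector. Suppose that for every ordering there is a mode with that ordering, of distortion at most $D$, such that $R(J_j)<v(J_j)$ for all $j$. Then $R$ lies in the capacity region at distortion $D$.

*Proof.* Fix one such mode for each ordering $\pi$, with net rates $v^\pi$. Choose $\epsilon>0$ so that $R'=R+5\epsilon\mathbf 1_{\mathcal A}$ satisfies $R'(J_j)\le v^\pi(J_j)$ in all these modes.

*Allocating rates.* We claim that $R'$ belongs to the polyhedron

$$\operatorname{conv}\{v^\pi\}+\operatorname{cone}\{\mathbf 1_b-\mathbf 1_a:a\subsetneq b\}-\mathbb R^{\mathcal A}_{\ge0},$$

where $\mathbf 1_a$ is the unit vector of component $a$.

Otherwise there is a vector $\lambda$ for which $\lambda\cdot R'$ exceeds the supremum of $\lambda$ on this polyhedron. Finiteness of the supremum forces $\lambda\ge0$, and $\lambda_a\ge\lambda_b$ whenever $a\subsetneq b$. Sort the components by decreasing $\lambda$, breaking ties by increasing size. The result is an ordering $\pi$. With $\lambda_{a_{m+1}}=0$,

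$$\lambda\cdot R'=\sum_j(\lambda_{a_j}-\lambda_{a_{j+1}})R'(J_j)\le\sum_j(\lambda_{a_j}-\lambda_{a_{j+1}})v^\pi(J_j)=\lambda\cdot v^\pi.$$

This contradiction proves the claim.

So there are time-sharing weights on the modes, with averaged rates $\bar\beta$ and $\bar\gamma$, and numbers $\mu_{ab}\ge0$ for $a\subsetneq b$, such that

$$R_a+5\epsilon+\bar\gamma_a+\sum_{b\supsetneq a}\mu_{ab}\ \le\ \bar\beta_a+\sum_{a'\subsetneq a}\mu_{a'a}\qquad(a\in\mathcal A).\tag{12}$$

*The blocks.* Take $0<\eta\le\epsilon$ and use $B$ blocks of length $l$. Divide each block among the modes according to their weights, using independent codes from Lemma 7. In each block, component $a$ must convey $\lfloor l(R_a+2\epsilon)\rfloor$ fresh bits and its descriptions from the previous block. Unused bits are set to zero.

Process the components in order of decreasing size. Component $a$ collects its own bits and those handed to it. It places as many as fit in its own indices. It hands the rest down, at most $l\mu_{a'a}$ bits to each $a'\subsetneq a$. This is legitimate, because the encoders in $a'$ know every bit held by $a$. By (12), all bits are placed when $l$ is large: the $\eta$ terms cost at most $2\epsilon l$, which leaves $\epsilon l$ for rounding.

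*Termination.* Every $J\in\mathcal J$ is an initial segment of some ordering $\pi$. Lemma 6(c) therefore gives

$$I(T_J;Y|T_{J^c},S_{J^c},Q)\ge v^\pi(J)>R(J)\ge0.$$

So Lemma 8 delivers the descriptions of block $B$ in at most $C_0l$ further channel uses, where $C_0$ does not depend on $B$ or $l$. For these times the receiver outputs a fixed symbol (Hamming distortion) or the uniform distribution (logarithmic loss).

*Decoding.* The receiver decodes the termination and then blocks $B,\dots,1$. Each step supplies the descriptions needed for the next. The indices sent in a block are independent of that block's codebooks and states. By Lemmas 7 and 8 and a union bound, with probability tending to one as $l\to\infty$, all bits are recovered and every block has distortion at most $D+\eta$. Some deterministic choice of the codebooks has the same property.

Choose $B$ so large that $(R_a+2\epsilon)B/(B+C_0)>R_a+\epsilon$ for all $a$, and the termination adds at most $\eta$ to $d_n$. For a given $n$, take $l=\lfloor n/(B+C_0)\rfloor$ and pad. Since the distortion is bounded, $\limsup\mathbb E\,d_n\le D+2\eta$. Letting $\eta\to0$ along a diagonal sequence shows that $R+\epsilon\mathbf 1_{\mathcal M}$ is achievable at distortion $D$. ∎

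## 5. Proofs of Theorems 1–3

### Outer bounds

Suppose $R'=R+\epsilon\mathbf 1_{\mathcal M}$ is achievable at distortion $D$, possibly with noncausal encoders. Fix a small $\eta>0$. By Markov's inequality, the event that the messages are correct and $d_n\le D+\eta$ has probability at least $\eta/(D+\eta)-o(1)$.

Let the receiver list all state sequences within distortion $D+\eta$ of its reconstruction. The list has at most $2^{n\phi(D+\eta)}$ members, where:

- $\phi(t)=t$ for logarithmic loss, since each listed sequence has probability at least $2^{-nt}$ under $\prod_i\hat S_i$;
- $\phi(t)=h(t)+t\log|\mathcal S|$ for Hamming distortion and $t\le\frac12$.

Theorem 4 forces $\Delta(R',\phi(D+\eta))\le0$. Since $\Delta$ is 1-Lipschitz in its second argument, $\Delta(R',\phi(D))\le0$. Every $J\in\mathcal J$ meets $\mathcal M$, so $\Delta(R,\phi(D))\le-\epsilon$. Hence $R\in\mathcal R_P(\phi(D))$ for some $P$.

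This gives the outer bounds in Theorems 1 and 2. For Theorem 3, note that $D<w\le\frac12$ and

$$\min\{\phi(D),H_J\}\le\chi(J)h(D)+D\log|\mathcal S|.$$

The same lists give a strong converse for distortion. If $R$ lies outside a nonempty $\mathcal R(\phi(D))$, then for some $\eta>0$ the probability of correct messages and $d_n\le D+\eta$ decays exponentially.

### Inner bound in Theorem 1

For each ordering take any $c$, let $U=S_c$, and use the estimator $(S_{-c},U)$. The distortion is zero, and Lemma 6 gives $v(J_j)=f_P(J_j)$. By Proposition 9, $\mathcal R_P(0)\subseteq\mathcal C_{\rm Ham}(0)$. ∎

### Inner bound in Theorem 2

Suppose $G(P)\ge D$. For each ordering take $c=a_1$, the component decoded last. It is minimal, so $G_c=H(S_c|Y,S_{-c},T,Q)\ge D$.

Let $U$ be $S_c$ erased independently with probability $D/G_c$, with no erasure if $D=0$. Then $e=D$. Use the posterior of $S$ as the estimator. Its expected loss is $e=D$.

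Since $c$ belongs to **every** $J_j$, Lemma 6(a) gives

$$v(J_j)=f_P(J_j)+D\qquad\text{for all }j.$$

Thus a single saving of $D$ bits relaxes all the constraints of this ordering at once. By Proposition 9, $\mathcal R_P(D)\subseteq\mathcal C_{\log}(D)$.

Finally, suppose $w>0$ and $|\mathcal S_a|\ge2$. Every posterior probability of $S_a$ given $(Y,S_{-a},T,Q)$ is at least $w$, and hence at most $1-w$. So $H(S_a|Y,S_{-a},T,Q)\ge h(w)$. Applying this to every minimal $a$ gives $D_*\ge h(w)$. ∎

Theorem 2 also holds for the state-amplification criterion $\limsup\frac1nH(S^n|Y^n)\le D$ of [2]. Achievability follows from $H(S^n|Y^n)\le n\,\mathbb E\,d_n$. For the converse, list the sequences of posterior probability at least $2^{-n(D+\eta)}$.

### Inner bound in Theorem 3

For each ordering, let $c$ be the first of $a_1,a_2,\dots$ with $\sigma=|\mathcal S_c|\ge2$. Then $c\in J_j$ exactly when $\chi(J_j)=1$.

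Use the standard backward test channel for Hamming distortion. Given $U$, the state $S_c$ equals $U$ with probability $1-D$, and is otherwise uniform on the remaining symbols. The correct marginal of $S_c$ results from

$$P_U(u)=\frac{P_{S_c}(u)-D/(\sigma-1)}{1-D\sigma/(\sigma-1)}.$$

This is a probability distribution because $D<w\le\min_uP_{S_c}(u)\le1/\sigma$. The estimator $(S_{-c},U)$ has distortion $D$, and $H(S_c|U)\ge h(D)$.

Let $\Gamma_{q,t,s}$ be the law of $(Y,S_{-c})$ given $(Q,T,S_c)=(q,t,s)$. All its probabilities are at least $w$. Mutual information is at most the average relative entropy to any reference law, so

$$H(S_c|U)-e=I(S_c;Y,S_{-c}|U,Q,T)\le\mathbb E\,\mathrm{KL}\big(\Gamma_{Q,T,S_c}\,\|\,\Gamma_{Q,T,U}\big)\le D\log(1/w).$$

The last step holds because the relative entropy vanishes when $U=S_c$ and is otherwise at most $\log(1/w)$.

Parts (a) and (b) of Lemma 6 now give

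$$v(J_j)\ge f_P(J_j)+\chi(J_j)h(D)-D\log(1/w).$$

Proposition 9 completes the proof. ∎

## 6. An example with a sharp threshold

Take two encoders with private states only, so $\mathcal A=\{\{1\},\{2\}\}$, and binary inputs. Let

$$Y=(Y_1,Y_2)=(X_1\oplus S_2\oplus B_1,\ X_2\oplus S_1\oplus B_2).$$

Here $S_k\sim\mathrm{Ber}(p)$ and the noises $B_k\sim\mathrm{Ber}(r)$ are all independent, with $0<p,r<\frac12$ and $h(r)+2h(p)<1$. Each encoder knows the interference affecting the other. Put

$$G=H(S_1|S_1\oplus B_2)=h(p)+h(r)-h(p+r-2pr)\in(0,h(p)).$$

For every admissible $P$, we have $H(Y|X,S)=2h(r)$ and $H(Y_2|T_2,S_2,Q)=h(p+r-2pr)$, and symmetrically for $Y_1$. So $f_P$ is at most $1-h(r)-G$ on each single component, and at most $2(1-h(r)-h(p))$ on both together.

Independent uniform inputs $X_k=T_k$ attain all three bounds and have $G(P)=G$. By Theorem 2, for $0\le D\le G$ the region $\mathcal C_{\log}(D)$ consists of the nonnegative pairs with

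$$R_1,R_2\le1-h(r)-G+D,\qquad R_1+R_2\le2\big(1-h(r)-h(p)\big)+D.$$

For $D>G$, the set $\mathcal R(D)$ contains pairs $(R_1,0)$ with $R_1>1-h(r)$. These lie outside $\mathcal C_{\log}(D)$, by Fano's inequality and the bound $I(M_1;Y^n|M_2,S^n)\le n(1-h(r))$.

Thus, for this channel, $\mathcal C_{\log}(D)=\mathcal R(D)$ if and only if $D\le G$. The condition $G(P)\ge D$ in Theorem 2 cannot be relaxed in general.
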